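\documentclass[12pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\VV{\mathbf V}
\def\into{\longrightarrow}
\def\res{{\upharpoonright}}
\def\ZFC{{\sf ZFC}}
\def\CH{{\sf CH}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title[Semialgebraic Hypergraphs]{Chromatic numbers of semialgebraic graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C15, 05C63, 03E35, 03B25, 14P10}


\begin{document}

\begin{abstract}
A hypergraph on $\RR^n$ is semialgebraic if its edges are described by finitely many polynomial equations and inequalities. For hypergraphs described by equations alone, Schmerl determined the infinite chromatic numbers and proved that countable colorability is decidable (Theorem~1.1). Here inequalities are allowed. A $\sigma$-semialgebraic graph either is countably colorable or has a perfect clique (Theorem~1.2). For $\kappa$ infinite, a semialgebraic hypergraph is $\kappa$-colorable if finitely many associated canonical hypergraphs are, and in Cohen extensions the converse holds (Theorem~1.3). The canonical hypergraphs can be found effectively (Theorem~1.4). This yields an algorithm that tells, for any semialgebraic hypergraph defined over $\QQ$, whether its countable colorability is provable in, refutable in, or independent of \ZFC\ (Corollary~1.6). Whether Schmerl's decidability theorem itself extends to semialgebraic hypergraphs is independent of \ZFC\ (Theorem~1.7).
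\end{abstract}

\maketitle

{\bf \S1.\@ Introduction.} We give the combinatorial definitions in \S1.1 and the semialgebraic ones in \S1.2. Earlier work is discussed in \S1.3, and our results are stated in \S1.4.

\smallskip

{\it 1.1.\@ Hypergraphs and patterns.} Throughout, $2\le k<\omega$, and a natural number is the set of its predecessors. A {\it $k$-hypergraph} is a pair $H=(V,E)$, where each {\it edge} in $E\subseteq V^k$ has distinct entries. When we call a $k$-element set an edge, we mean that its enumerations are edges. A coloring of $V$ is {\it proper} if no edge is monochromatic, and $\chi(H)$ is the least number of colors in a proper coloring. A {\it graph} is a $2$-hypergraph with $E$ symmetric. A {\it clique} is a set of pairwise adjacent vertices. A clique in $\RR^n$ is {\it perfect} if it is nonempty, closed and without isolated points.

A {\it pattern} is a sequence $\pi=\langle\pi_0,\ldots,\pi_{d-1}\rangle$, with $d\geq1$, of equivalence relations on $k$ whose intersection is equality. It is {\it nested} if its terms are linearly ordered by inclusion. A sequence $\langle t^0,\ldots,t^{k-1}\rangle$ of $d$-tuples {\it has pattern} $\pi$ if
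$$t^i_j=t^{i'}_j\iff i\mathrel{\pi_j}i'\qquad(i,i'<k,\ j<d).$$
Let $K(\pi)$ be the $k$-hypergraph on $\RR^d$ whose edges are the sequences having pattern $\pi$. Its definition uses nothing about $\RR$ except its cardinality. For example, the corner $\langle x,y\rangle,\langle x',y\rangle,\langle x,y'\rangle$ has a pattern that is not nested. When $k=2$, all patterns are nested.

Let $L(\pi)$ be the linear subspace of $(\RR^d)^k$ defined by the equations $t^i_j=t^{i'}_j$ for $i\mathrel{\pi_j}i'$. It has one {\it free coordinate} $t_{j,C}$ for each $j<d$ and each class $C\in k/\pi_j$, namely the common value of the $t^i_j$ for $i\in C$.

\smallskip

{\it 1.2.\@ Semialgebraic hypergraphs.} All formulas are in the language of ordered fields. A set or function is {\it semialgebraic} if it is definable in $\RR$ with parameters, and it is {\it $F$-definable} if the parameters can be taken from $F$. A countable union of semialgebraic sets is {\it $\sigma$-semialgebraic}. We apply these words to a hypergraph $(\RR^n,E)$ when they apply to $E$. Nothing is lost by taking all of $\RR^n$ as the vertex set, since isolated vertices do not affect our results. A hypergraph is {\it algebraic} if its edges are the zeros, having distinct entries, of some polynomial.

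A {\it box} is a product of bounded nonempty open intervals. It is {\it rational} if their endpoints are. We need three standard facts about real closed fields $R\subseteq R'$; see \cite[Chaps.~2, 5 and 8]{bcr}.

\begin{itemize}
\item[(F1)] $R'$ is an elementary extension of $R$. If $t\in (R')^d$, then every tuple from $R'$ that is algebraic over $R(t)$ is $f(t)$ for some $R$-definable function $f$ on $(R')^d$.

\item[(F2)] A point whose coordinates are algebraically independent over $R$ is an interior point of every $R$-definable set to which it belongs.

\item[(F3)] A definable function on $R^d$ is Nash (that is, definable and $C^\infty$) on some dense open definable set. A Nash function on a box that vanishes on a nonempty open set vanishes identically.
\end{itemize}

The following definition is the central one. Let $H=(\RR^n,E)$ be a semialgebraic $k$-hypergraph, $\pi$ a pattern of length $d$, and $f:\RR^d\into\RR^n$ a semialgebraic function. Let $W(f,\pi)$ be the interior, relative to $L(\pi)$, of
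$$\{\langle t^0,\ldots,t^{k-1}\rangle\in L(\pi):\langle f(t^0),\ldots,f(t^{k-1})\rangle\in E\},$$
and let
$$Z(f,\pi)=\{t\in\RR^d:\langle t,\ldots,t\rangle\text{ is in the closure of }W(f,\pi)\}.$$
We say that $H$ {\it admits} $\pi$ if $Z(f,\pi)$ has nonempty interior for some $f$. The definition gives at once:

\begin{itemize}
\item[$(\dagger)$] If $I_0\times\cdots\times I_{d-1}\subseteq Z(f,\pi)$ is a box, then there are rational intervals $J_{j,C}\subseteq I_j$, for $j<d$ and $C\in k/\pi_j$, such that $f$ sends to an edge every member of $L(\pi)$ whose free coordinates satisfy $t_{j,C}\in J_{j,C}$.
\end{itemize}

A parameter-free formula $\theta(u,x^0,\ldots,x^{k-1})$ defines a family of hypergraphs $H_\theta(u)$, whose edges are the sequences of distinct points satisfying $\theta$. We call a class of semialgebraic hypergraphs {\it decidable} if from $\theta$ one can compute a formula defining the set of real tuples $u$ for which $H_\theta(u)$ is in the class. By Tarski's theorem, membership in a decidable class is computable for hypergraphs defined without parameters.

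Admitting a pattern makes sense over any real closed field. Given $\pi$ and a formula $\psi(v,t,x)$, the assertion
\begin{equation}
\begin{array}{c}
\text{for some $v$, the formula $\psi(v,t,x)$ defines a function}\\
\text{witnessing that $H_\theta(u)$ admits $\pi$}
\end{array}\tag{$*$}
\end{equation}
is a formula in $u$. So the patterns that $H_\theta(u)$ admits are the same in all real closed extensions of the ordered field $\QQ(u)$. In particular, forcing does not change them.

\smallskip

{\it 1.3.\@ Background.} Which finite configurations can be avoided by a partition of Euclidean space into countably many pieces? This question was first studied one configuration at a time. Pairs at rational distance can be avoided (Komj\'ath \cite{k}), and so can isosceles triangles (Schmerl \cite{iso}). Right triangles in the plane can be avoided iff the Continuum Hypothesis \CH\ holds (Erd\H{o}s \& Komj\'ath \cite{ek}). For each $m\geq1$, Fox \cite{fox} found a linear equation whose solutions can be avoided iff $2^{\aleph_0}\le\aleph_m$.

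Schmerl settled the question for all configurations defined by equations. Let $K^+(\pi)$ be the hypergraph on $\RR^d$ whose edges are all the members of $L(\pi)$ having distinct entries. Let $e(\pi)$ be the least number of terms of $\pi$ whose intersection is equality. In our notation, his result is as follows.

\bigskip

{\sc Theorem 1.1}: (Schmerl \cite{avoid,alg,dec}) {\em Let $\kappa$ be an infinite cardinal. An algebraic hypergraph $H$ has $\chi(H)\le\kappa$ iff $2^{\aleph_0}\le\kappa^{+(e(\pi)-1)}$ for every $\pi$ such that $K^+(\pi)$ embeds in $H$. It is decidable which algebraic hypergraphs have $\chi(H)\le\kappa$.}

\bigskip

For semialgebraic and $\sigma$-semialgebraic graphs, Schmerl \cite{list} characterized countability of the {\it list-chromatic} number by forbidden subgraphs, and he proved decidability in the semialgebraic case. Those results do not determine the chromatic number; indeed, the forbidden subgraphs are bipartite.

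There are two obstacles to allowing inequalities in Theorem~1.1. First, an equation between Nash functions that holds at a generic point holds throughout a box, and this is what produces the copies of $K^+(\pi)$. An inequality persists only near the point. Chromatic numbers of open hypergraphs can in fact be cardinal invariants that are not determined by the value of $2^{\aleph_0}$; see Geschke \& Kojman \cite{gk}. Second, the decision procedure in \cite{dec} recognizes uncountable chromatic number from a finite subhypergraph. That is impossible here, since the graph on $\RR$ defined by $|x-y|>1$ contains every finite graph and is countably colorable.

\smallskip

{\it 1.4.\@ Main results.} For the graphs studied in \cite{list}, the only obstruction to countable colorability is the obvious one.

\bigskip

{\sc Theorem 1.2}: {\em For a $\sigma$-semialgebraic graph $G$, these conditions are equivalent$:$

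$(1)$ $\chi(G)\le\aleph_0;$

$(2)$ $\chi(G)<2^{\aleph_0};$

$(3)$ $G$ has no perfect clique.}

\bigskip

By a {\it Cohen extension} we mean a model obtained by adding $\lambda$ Cohen reals to a model in which $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$. Every model has a Cohen extension with the same cardinals and the same value of $2^{\aleph_0}$.

\bigskip

{\sc Theorem 1.3}: {\em In a Cohen extension, these conditions are equivalent for every semialgebraic hypergraph $H$ and infinite cardinal $\kappa:$

$(1)$ $\chi(H)\le\kappa;$

$(2)$ $\chi(K(\pi))\le\kappa$ for every pattern $\pi$ that $H$ admits.

\noindent The implication $(2)\Longrightarrow(1)$ is a theorem of \ZFC.}

\bigskip

We will see that $\chi(K(\pi))$ depends only on the closure under intersections of the set of terms of $\pi$. So for each $k$ only finitely many cardinals are involved in (2). The definition of admitting puts no bound on the length of $\pi$ or on the complexity of $f$. Nevertheless, it is effective.

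\bigskip

{\sc Theorem 1.4}: {\em Let $\Pi$ be a nonempty set of equivalence relations on $k$ that is closed under intersections. The class of semialgebraic $k$-hypergraphs admitting some pattern with all terms in $\Pi$ is decidable, uniformly in $k$ and $\Pi$.}

\bigskip

For countable colorings we obtain a trichotomy.

\bigskip

{\sc Theorem 1.5}: {\em Let $H$ be a semialgebraic hypergraph.

{\rm (I)} If $H$ admits no pattern, then $\chi(H)\le\aleph_0$.

{\rm (II)} If $H$ admits a pattern but no nested one, then $\chi(H)\le\aleph_0$ under \CH, whereas $\chi(H)>\aleph_0$ in every Cohen extension in which $2^{\aleph_0}>\aleph_\omega$.

{\rm (III)} If $H$ admits a nested pattern, then $\chi(H)>\aleph_0$.

\noindent Each of these three classes is decidable.}

\bigskip

{\sc Corollary 1.6}: {\em Assume that \ZFC\ is consistent. There is an algorithm that, given a parameter-free definition of a semialgebraic hypergraph $H$, determines whether the statement $\chi(H)\le\aleph_0$ is provable in, refutable in, or independent of \ZFC.}

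\bigskip

No graph is in class (II), so countable colorability of semialgebraic graphs is decidable outright. For hypergraphs, it is decidable under \CH\ and in the Cohen extensions mentioned in (II). Our last theorem shows that some set-theoretic hypothesis is needed, both here and in Theorem~1.3.

\bigskip

{\sc Theorem 1.7}: {\em There is a computable sequence $H_2,H_3,\ldots$ of hypergraphs on $\RR^4$, each defined by a Boolean combination of linear inequalities over $\QQ$, with the following property. Let $S\subseteq\{2,3,\ldots\}$, and let $\lambda\ge\aleph_4$ be regular with $\lambda^{\aleph_0}=\lambda$. Then in some ccc forcing extension, $2^{\aleph_0}=\lambda$ and
$$\{m:\chi(H_m)\le\aleph_0\}=S.$$
Hence, if \ZFC\ is consistent, the decidability of the class of countably colorable semialgebraic hypergraphs is independent of \ZFC.}

\bigskip

We make no claims about finite chromatic numbers. Nor do we determine for which $\pi$ of length $d$ we have $\chi(K(\pi))\le\kappa$ when $\kappa^+<2^{\aleph_0}<\kappa^{+d}$. That question involves no geometry and is related to the study of identities by Gilchrist \& Shelah \cite{gs}.

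Theorems~1.2 and 1.3 are proved in \S2 and \S3, Theorems~1.4 and 1.5 in \S4, and Theorem~1.7 in \S5.

\bigskip

{\bf \S2.\@ Proving Theorem 1.2 on $\sigma$-semialgebraic graphs.} Our colorings begin with the transcendence basis method of \cite{avoid,alg}. Let $F\subseteq\RR$ be a countable real closed field and $T$ a transcendence basis for $\RR$ over $F$. By (F1), we can fix for each $x\in\RR^n$ a {\it representation} $x=f(t)$, where $d\geq 1$, the function $f:\RR^d\into\RR^n$ is $F$-definable, and $t\in T^d$ has distinct coordinates. Only countably many functions $f$ occur.

Call a rational box {\it separating} if its sides are pairwise disjoint. If $t^0,\ldots,t^{k-1}\in T^d$ lie in one separating box and have pattern $\pi$, then the free coordinates of $\langle t^0,\ldots,t^{k-1}\rangle\in L(\pi)$ are distinct members of $T$. They are therefore algebraically independent over $F$.

We also use the open graph dichotomy (Todor\v{c}evi\'c \cite{tod}, Feng \cite{feng}): {\em a graph on a Polish space $X$ whose edge set is open in $X^2$ either is countably colorable or has a perfect clique.}

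\bigskip

{\it Proof of Theorem~1.2}. Clearly $(1)\Longrightarrow(2)\Longrightarrow(3)$. Assume (3). Write $G=(\RR^n,E)$ and $E=\bigcup_{r<\omega}E_r$, and choose $F$ so that every $E_r$ is $F$-definable.

Let $f:\RR^d\into\RR^n$ be $F$-definable and let $D\subsetneq d$. Write the points of $\RR^d$ as $\langle s,v\rangle$, with $s\in\RR^D$ and $v\in\RR^{d\setminus D}$. For each $s$, let $G_{f,D,s}$ be the graph on $\RR^{d\setminus D}$ whose edge set is the interior of
$$\{\langle v,v'\rangle:\langle f(s,v),f(s,v')\rangle\in E\}.$$
If this graph had a perfect clique, then the Borel function $v\mapsto f(s,v)$ would map it one-to-one onto a clique of $G$. The image, being uncountable and analytic, would include a perfect set, contrary to (3). So $G_{f,D,s}$ has a proper coloring $\varphi_{f,D,s}$ with values in $\omega$.

Given $x$ with representation $f(t)$, let its color consist of $f$, a separating box containing $t$, and the numbers
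$$\varphi_{f,D,t\res D}\big(t\res(d\setminus D)\big)\qquad(D\subsetneq d).$$
There are countably many colors. Suppose that $x=f(t)$ and $x'=f(t')$ have the same color and that $\langle x,x'\rangle\in E_r$. Let $D=\{j:t_j=t'_j\}$, a proper subset of $d$, and write $t=\langle s,v\rangle$ and $t'=\langle s,v'\rangle$. The coordinates of $\langle s,v,v'\rangle$ are algebraically independent over $F$. By (F2), the relation $\langle f(s,v),f(s,v')\rangle\in E_r$ holds throughout a neighborhood of $\langle s,v,v'\rangle$. Thus $v,v'$ are adjacent in $G_{f,D,s}$, although $\varphi_{f,D,s}(v)=\varphi_{f,D,s}(v')$. This contradiction proves (1). \qed

\bigskip

{\bf \S3.\@ Proving Theorem 1.3 on semialgebraic hypergraphs.} We prove the two implications and then collect the estimates that are needed for Theorem~1.5.

\bigskip

{\it Proof of $(2)\Longrightarrow(1)$}. Choose $F$ so that $H$ is $F$-definable, and fix representations as in \S2. There are finitely many patterns of length $d$. So by (2) there is a coloring $\varphi_d:\RR^d\into\kappa$ that is proper for $K(\pi)$ whenever $\pi$ has length $d$ and is admitted by $H$.

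Let $x$ have representation $f(t)$, with $t\in T^d$. If $\pi$ has length $d$ and is not admitted, then $Z(f,\pi)$ is $F$-definable and has empty interior, so $t\notin Z(f,\pi)$ by (F2). Hence there is a separating box $I$ containing $t$ such that $I^k\cap W(f,\pi)=\varnothing$ for every such $\pi$. Give $x$ the color $\langle f,I,\varphi_d(t)\rangle$. At most $\kappa$ colors are used.

Suppose that the points of an edge have representations $f(t^0),\ldots,f(t^{k-1})$ and a common color $\langle f,I,\gamma\rangle$. The $t^i$ are distinct, so $\langle t^0,\ldots,t^{k-1}\rangle$ has some pattern $\pi$. Its free coordinates are algebraically independent over $F$, so it belongs to $I^k\cap W(f,\pi)$ by (F2). By the choice of $I$, the pattern $\pi$ is admitted. But then $\varphi_d$ is not constant on the $t^i$, a contradiction. \qed

\bigskip

The converse is related to Harrington's forcing proof of the Halpern--L\"auchli theorem, which Lambie-Hanson \& Zucker \cite{lz} adapted to find monochromatic somewhere dense grids after adding sufficiently many Cohen reals. Their argument aligns conditions by a partition theorem. We align them by rational intervals, which works for every value of the continuum.

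\bigskip

{\it Proof of $(1)\Longrightarrow(2)$ in a Cohen extension}. We add Cohen reals $c_\xi$, for $\xi\in X$, using finite partial functions from $X$ to rational intervals. A condition is strengthened by enlarging its domain and shrinking its values, and $p$ forces $c_\xi\in p(\xi)$.

Suppose that $\lambda$ Cohen reals have been added to $\VV$, where $\lambda^{\aleph_0}=\lambda$. In the extension, suppose that $\chi(H)\le\kappa$ and that $B_0\times\cdots\times B_{d-1}$ is a rational box included in $Z(f,\pi)$. The parameters of $H$ and $f$ depend on countably many of the Cohen reals. Split the index set into two parts of size $\lambda$, the first containing these countably many indices, and absorb the first part into the ground model. We may thus assume that the parameters are in $\VV$ and that $2^{\aleph_0}=\lambda$ in $\VV$. We can then take the remaining index set $X$ to be the real line of $\VV$.

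Work in $\VV$. Let $p$ force that $\dot\varphi$ is a proper coloring of $H$ with values in $\kappa$. Choose pairwise disjoint sets $X_0,\ldots,X_{d-1}\subseteq X\setminus\dom(p)$ of size $\lambda$. For each $a\in\prod_jX_j$, choose $p_a\le p$ and $\gamma_a<\kappa$ such that $a_j\in\dom(p_a)$ and $p_a(a_j)\subseteq B_j$ for all $j$, and
$$p_a\Vdash\dot\varphi\big(f(c_{a_0},\ldots,c_{a_{d-1}})\big)=\gamma_a.$$
Let $\xi_0<\cdots<\xi_{N-1}$ be the members of $\dom(p_a)$, and choose pairwise disjoint rational intervals $U_l\ni\xi_l$. Let $\psi(a)$ record $\gamma_a$, the sequence of pairs $\langle U_l,p_a(\xi_l)\rangle$, and, for each $j$, the $l$ such that $a_j=\xi_l$. Then $\psi$ takes at most $\kappa$ values.

Suppose that $\langle a^0,\ldots,a^{k-1}\rangle$ has pattern $\pi$ and that $\psi$ is constant on it. The value of any $p_{a^i}$ at a point $\xi$ of its domain is determined by the interval $U_l$ containing $\xi$. So $q=\bigcup_ip_{a^i}$ is a condition. Moreover, $q(a^i_j)$ is an interval $I_j\subseteq B_j$ that does not depend on $i$. Take intervals $J_{j,C}\subseteq I_j$ as in $(\dagger)$, and shrink $q(a^i_j)$ to $J_{j,C}$ whenever $i\in C$. This is well defined because $a^i_j=a^{i'}_{j'}$ iff $j=j'$ and $i\mathrel{\pi_j}i'$. By (F1), the property of the $J_{j,C}$ in $(\dagger)$ persists in the extension. So the resulting condition forces that the points $f(c_{a^i_0},\ldots,c_{a^i_{d-1}})$, for $i<k$, form a monochromatic edge. This is impossible.

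Hence $\psi$ is not constant on any sequence having pattern $\pi$. This remains true in the extension, where $|X_j|=2^{\aleph_0}$ for each $j$. Therefore $\chi(K(\pi))\le\kappa$ there. \qed

\bigskip

The next lemma is a well-known one of Erd\H{o}s and Hajnal (see \cite[Lemma~1.1]{avoid}), except that the size of the grid may depend on its color.

\bigskip

{\sc Lemma 3.1}: {\em Let $\kappa$ be infinite and $h:\kappa\into\omega$. Suppose that $|A_j|\ge\kappa^{+(j+1)}$ for $j<d$ and that $\tau:\prod_{j<d}A_j\into\kappa$. Then there are $\gamma<\kappa$ and sets $B_j\subseteq A_j$ of size $h(\gamma)$ such that $\tau$ is constantly $\gamma$ on $\prod_jB_j$.}

\bigskip

{\it Proof}. We may assume that $|A_j|=\kappa^{+(j+1)}$. The case $d=1$ is clear. For $d>1$, induction gives a tuple $\langle\gamma,B_0,\ldots,B_{d-2}\rangle$ for each fixed value of the last coordinate. There are at most $\kappa^{+(d-1)}$ such tuples, so one of them occurs for infinitely many values. \qed

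\bigskip

{\sc Lemma 3.2}: {\em Let $\pi$ be a pattern of length $d$, and let $\kappa$ be infinite.

{\rm (a)} If each term of the pattern $\pi'$ is an intersection of terms of $\pi$, then $\chi(K(\pi))\le\chi(K(\pi'))$.

{\rm (b)} If $\pi$ is not nested and $2^{\aleph_0}\le\kappa^+$, then $\chi(K(\pi))\le\kappa$.

{\rm (c)} If $2^{\aleph_0}\ge\kappa^{+d}$, then $\chi(K(\pi))>\kappa$.}

\bigskip

{\it Proof}. (a) Write $\pi'_l=\bigcap_{j\in D_l}\pi_j$, and code tuples of reals by single reals. The map sending $t$ to the sequence of codes of the $t\res D_l$ takes edges of $K(\pi)$ to edges of $K(\pi')$.

(b) Identify the $d$ factors of $\RR^d$ with pairwise disjoint subsets of $\kappa^+$. For $\beta<\kappa^+$, fix a one-to-one function $h_\beta:\beta\into\kappa$. Color $t$ by the relative order of its coordinates and by the values $h_{t_{j'}}(t_j)$ for $t_j<t_{j'}$. On a color class in which $t_j<t_{j'}$, the coordinate $t_{j'}$ determines $t_j$. So the pattern of a monochromatic sequence is nested.

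(c) Lemma~3.1 gives a monochromatic product of $k$-element sets, and such a product contains a sequence having pattern $\pi$. \qed

\bigskip

For nested patterns no forcing is needed. The thick sets in the next proof are a weak form of the dense-by-dense filters of \cite{lz}.

\bigskip

{\sc Lemma 3.3}: {\em If $H$ admits a nested pattern, then $\chi(H)>\aleph_0$.}

\bigskip

{\it Proof}. We define when $A\subseteq\RR^d$ is {\it thick} in a box $I_0\times\cdots\times I_{d-1}$. For $d=1$, it means that $A\cap I_0$ is dense in $I_0$. For $d>1$, it means that for a dense set of $s\in I_0$, the section of $A$ over $s$ is thick in $I_1\times\cdots\times I_{d-1}$.

Whenever a box is countably colored, some color class is thick in some rational subbox. For $d=1$ this is the Baire category theorem. For $d>1$, induction assigns a color and a rational box to each value $s$ of the first coordinate. By the Baire category theorem, one assignment is shared by a somewhere dense set of $s$.

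Now let $Z(f,\pi)$ include a box, with $\pi$ nested. After permuting coordinates, $\pi_0\supseteq\cdots\supseteq\pi_{d-1}$. Let $\varphi$ be a countable coloring of $\RR^n$. Some color class $A$ of $\varphi\circ f$ is thick in a box $\prod_jI_j\subseteq Z(f,\pi)$. Take intervals $J_{j,C}$ as in $(\dagger)$.

We choose free coordinates $t_{j,C}\in J_{j,C}$ by recursion on $j$. We require for each $i$ that the section of $A$ over $\langle t^i_0,\ldots,t^i_j\rangle$ be thick in $I_{j+1}\times\cdots\times I_{d-1}$, or, at the last step, that $t^i\in A$. Since $\pi$ is nested, all $i\in C$ have the same $\langle t^i_0,\ldots,t^i_{j-1}\rangle$. So the acceptable values of $t_{j,C}$ are dense in $I_j$, and the choice can be made. Then $\langle f(t^0),\ldots,f(t^{k-1})\rangle$ is a monochromatic edge. \qed

\bigskip

{\bf \S4.\@ Proving Theorems 1.4 and 1.5 on decidability.} Fix $\theta$ and $\Pi$. By $(*)$, admitting a pattern with terms in $\Pi$ is expressed by an infinite disjunction of formulas. We will show that it is also expressed by an infinite conjunction, and then apply compactness. This general plan is that of \cite{dec}. In place of the finite subhypergraphs used there, we use arrays that are symmetric with respect to equations and in which certain entries are infinitely close together.

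For $\rho\in\Pi$, let $\Omega_\rho$ be the disjoint union of $\omega$, $\{*\}$ and $k/\rho$. Put
$$\Omega=\prod_{\rho\in\Pi}\Omega_\rho,\qquad\Omega^*=\prod_{\rho\in\Pi}(\omega\cup\{*\}).$$
For $g\in\Omega$, obtain $g^*\in\Omega^*$ by replacing every coordinate that is an equivalence class with $*$. For $i<k$, let $e^i\in\Omega$ be such that $e^i(\rho)$ is the $\rho$-class of $i$. Let $\Gamma$ be the product, over $\rho\in\Pi$, of the groups of finitely supported permutations of $\Omega_\rho$. It acts coordinatewise on $\Omega$.

Let $u$ be a tuple from a real closed field $R$. An {\it array} for $u$ in $R$ is a function $a:\Omega\into R^n$ satisfying the following three conditions.

\begin{itemize}
\item[(A1)] $\langle a(e^0),\ldots,a(e^{k-1})\rangle$ is an edge of $H_\theta(u)$.

\item[(A2)] If $P$ is a polynomial over $\QQ$, $g_1,\ldots,g_r\in\Omega$ and $\sigma\in\Gamma$, then $P(u,a(g_1),\ldots,a(g_r))=0$ iff $P(u,a(\sigma g_1),\ldots,a(\sigma g_r))=0$.

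\item[(A3)] If $g\in\Omega$, then $\|a(g)-a(g^*)\|$ is less than every positive element of the field $M^*$ generated by $u$ and the coordinates of the $a(h)$, $h\in\Omega^*$.
\end{itemize}

\bigskip

{\sc Lemma 4.1}: {\em If $H_\theta(u)$ admits, over $R$, a pattern with terms in $\Pi$, then there is an array for $u$ in some real closed extension of $R$.}

\bigskip

{\it Proof}. Let $B=B_0\times\cdots\times B_{d-1}\subseteq Z(f,\pi)$ be a box, where $f$ and $B$ are $R$-definable and $\pi$ has its terms in $\Pi$. By (F3), we can assume that $f$ is Nash on $B$. Work in a sufficiently saturated extension of $R$.

Choose elements $t_{j,\iota}\in B_j$, for $j<d$ and $\iota\in\omega\cup\{*\}$, that are algebraically independent over $R$. Let $R_1$ be the real closure of the field they generate over $R$, and let $\delta>0$ be less than every positive element of $R_1$. The point $t^*=\langle t_{j,*}:j<d\rangle$ is in $Z(f,\pi)$. So the points of $W(f,\pi)$ at distance less than $\delta$ from $\langle t^*,\ldots,t^*\rangle$ form a nonempty open subset of $L(\pi)$. By saturation, one of them has free coordinates $t_{j,C}$ that are algebraically independent over $R_1$.

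We now have elements $t_{j,\iota}\in B_j$ for all $j<d$ and $\iota\in\Omega_{\pi_j}$, and they are algebraically independent over $R$. Define
$$a(g)=f\big(t_{0,g(\pi_0)},\ldots,t_{d-1,g(\pi_{d-1})}\big).$$
The choice of the $t_{j,C}$ gives (A1). Since $M^*\subseteq R_1$, the choice of $\delta$ and the continuity of $f$ at the points of $B$ over $R_1$ give (A3).

For (A2), observe that $P(u,a(g_1),\ldots,a(g_r))$ is the value of an $R$-definable Nash function $\Phi$ on a box, taken at the point whose coordinates are the distinct $t_{j,\iota}$ that occur. Applying $\sigma$ to $g_1,\ldots,g_r$ gives the value of the same $\Phi$ at another point of the same box. Both points have algebraically independent coordinates over $R$. By (F2) and (F3), each of the two values is $0$ iff $\Phi$ vanishes identically. \qed

\bigskip

For the converse we must recover a function from an array. The proof is an algebraic analogue of the Aldous--Hoover representation of exchangeable random arrays (see \cite{ald}). An entry is written as a function of independent data, with one block of data for each set of coordinates of its index.

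\bigskip

{\sc Lemma 4.2}: {\em If there is an array for $u$ in $R$, then $H_\theta(u)$ admits a pattern with terms in $\Pi$.}

\bigskip

{\it Proof}. Let $a$ be an array, and let $M$ be the field generated over $\QQ(u)$ by the coordinates of all the $a(g)$. By (A2), each $\sigma\in\Gamma$ induces an automorphism of the field $M$ over $\QQ(u)$ with $\sigma(a(g))=a(\sigma g)$. It need not preserve the order.

Let $\mathcal S$ be the finite set of partial functions $s$ on $\Pi$ such that $s(\rho)\in\Omega_\rho\setminus\omega$ for $\rho\in\dom(s)$. For $g\in\Omega$, let $s_g\in\mathcal S$ be the restriction of $g$ to $\{\rho:g(\rho)\notin\omega\}$. For $s\in\mathcal S$, let $M_s$ be generated over $\QQ(u)$ by the coordinates of the $a(g)$ with $s_g\subseteq s$. For $s\ne\varnothing$, define $M_s^-$ likewise using the $g$ with $s_g\subsetneq s$, and define $N_s$ using the $g$ with $s\not\subseteq s_g$.

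For nonempty $D\subseteq\Pi$, let $*_D$ be the function on $D$ that is constantly $*$. Thus $M_{*_\Pi}=M^*$. Choose a transcendence basis $T_D$ for $M_{*_D}$ over $M^-_{*_D}$ from among the coordinates of the $a(g)$ with $s_g=*_D$. If $s\in\mathcal S$ has domain $D$, let $\sigma_s\in\Gamma$ interchange $*$ and $s(\rho)$ for each $\rho\in D$ and move nothing else. Then $T_s=\sigma_s[T_D]$ is a transcendence basis for $M_s$ over $M_s^-$. It consists of coordinates of entries $a(g)$ with $s_g=s$.

\smallskip

{\sf Claim}: {\em The sets $T_s$, for $\varnothing\ne s\in\mathcal S$, are pairwise disjoint, and their union is algebraically independent over $M_\varnothing$.}

\smallskip

List the $s$ in order of nondecreasing size. The field $N_s$ includes $M_\varnothing$ and every earlier $T_{s'}$. So it suffices to show that $T_s$ is algebraically independent over $N_s$.

Suppose that some members of $T_s$ satisfy a nonzero polynomial over $N_s$. Finitely many entries $a(g)$ suffice to express these members and the coefficients. Choose $\sigma\in\Gamma$ that, in each coordinate $\rho$, fixes the natural numbers occurring in these $g$, fixes $s(\rho)$ if it is defined, and sends all other members of $\Omega_\rho\setminus\omega$ into $\omega$. Then $\sigma$ fixes the given members of $T_s$. For each $g$ used in a coefficient, we have $s_{\sigma g}=s_g\cap s\subsetneq s$. So applying $\sigma$ yields a nonzero polynomial over $M_s^-$ that is satisfied by the same members of $T_s$. This is impossible, and the claim follows.

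\smallskip

By induction on $|D|$, each $M_{*_D}$ is algebraic over the field generated by $M_\varnothing$ and the $T_{D'}$ with $\varnothing\ne D'\subseteq D$. Let $x^*=a(*_\Pi)$. There is, therefore, a tuple $t^*=\langle t_0,\ldots,t_{d-1}\rangle$ of distinct elements, with $t_j\in T_{D_j}$, such that $x^*$ is algebraic over $M_\varnothing(t^*)$. Let $R_0\subseteq R^*$ be the real closures in $R$ of $M_\varnothing$ and $M^*$. The coordinates of $t^*$ are algebraically independent over $R_0$, and $x^*=f(t^*)$ for some $R_0$-definable $f$.

For $i<k$ and $j<d$, put
$$t^i=\sigma_{e^i}(t^*),\qquad x^i=\sigma_{e^i}(x^*)=a(e^i),\qquad\pi_j=\bigcap D_j\in\Pi.$$
We have $t^i_j=\sigma_{e^i\res D_j}(t_j)\in T_{e^i\res D_j}$. Also, $e^i\res D_j=e^{i'}\res D_j$ iff $i\mathrel{\pi_j}i'$. By the claim,

\begin{itemize}
\item[(i)] $\langle t^0,\ldots,t^{k-1}\rangle$ is a point of $L(\pi)$ whose free coordinates are algebraically independent over $R_0$.
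\end{itemize}

If $g\in\Omega^*$, then $(\sigma_{e^i}g)^*=g$. Every positive element of $R^*$ exceeds some positive element of $M^*$, because $R^*$ is algebraic over $M^*$. So by (A3),

\begin{itemize}
\item[(ii)] $\|t^i-t^*\|$ and $\|x^i-x^*\|$ are less than every positive element of $R^*$.
\end{itemize}

We next show that $x^i=f(t^i)$. This needs an argument, since $\sigma_{e^i}$ may not preserve the order. Fix $\nu<n$. Clearing denominators in the minimal polynomial of $x^*_\nu$ over $M_\varnothing(t^*)$ gives a polynomial $P(t,y)$ over $M_\varnothing$ with
$$P(t^*,x^*_\nu)=0,\qquad\frac{\partial P}{\partial y}(t^*,x^*_\nu)\ne0.$$
By (F2) and (F3), there is a neighborhood of $t^*$ on which $f_\nu$ is continuous and $P(t,f_\nu(t))=0$. Near $\langle t^*,x^*_\nu\rangle$, the polynomial $P$ is strictly monotone in $y$. Hence there is a positive $\varepsilon\in R^*$ such that
$$\|t-t^*\|<\varepsilon,\ \ |y-x^*_\nu|<\varepsilon,\ \ P(t,y)=0\quad\Longrightarrow\quad y=f_\nu(t).$$
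This holds in $R^*$ and so, by (F1), in $R$. Since $\sigma_{e^i}$ fixes $M_\varnothing$ pointwise, $P(t^i,x^i_\nu)=0$. Then (ii) gives $x^i_\nu=f_\nu(t^i)$.

By (A1), $\langle f(t^0),\ldots,f(t^{k-1})\rangle$ is an edge. In particular the $t^i$ are distinct, so $d\ge1$ and $\pi$ is indeed a pattern. By (i) and (F2), $\langle t^0,\ldots,t^{k-1}\rangle\in W(f,\pi)$. If $t^*$ were not in $Z(f,\pi)$, then by (F1) some ball about $\langle t^*,\ldots,t^*\rangle$ with positive radius in $R^*$ would miss $W(f,\pi)$, contrary to (ii). So $t^*\in Z(f,\pi)$. This set is $R_0$-definable, so it has nonempty interior by (F2). \qed

\bigskip

{\it Proof of Theorem~1.4}. Let $\alpha_0(u),\alpha_1(u),\ldots$ be an effective list of the formulas $(*)$, for all $\psi$ and all patterns with terms in $\Pi$.

The definition of an array is an effective list of formulas in $u$ and in variables for the coordinates of the $a(g)$. For (A3) we use the formulas
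$$P\ne0\ \longrightarrow\ Q^2\,\|a(g)-a(g^*)\|^2<P^2,$$
where $P,Q$ are rational polynomials in $u$ and the coordinates of the $a(h)$, $h\in\Omega^*$. Let $\beta_N(u)$ say that the first $N$ formulas of this list can be satisfied simultaneously.

By compactness and (F1), a tuple $u$ from a real closed field $R$ satisfies every $\beta_N$ iff it has an array in some real closed extension of $R$. Lemmas~4.1 and 4.2 thus show that, in every real closed field,
$$\bigwedge_{N<\omega}\beta_N(u)\iff\bigvee_{N<\omega}\alpha_N(u).$$
By compactness again, there is an $N$ for which the sentence
$$\forall u\,\big(\beta_N(u)\longrightarrow\alpha_0(u)\vee\cdots\vee\alpha_N(u)\big)$$
holds in all real closed fields. We can find such an $N$ by applying Tarski's decision procedure for $N=0,1,2,\ldots$ in turn. Then $\beta_N(u)$ defines the required set of parameters. \qed

\bigskip

{\it Proof of Theorem~1.5}. In case (I), condition (2) of Theorem~1.3 holds vacuously. Case (II) follows from Theorem~1.3 and parts (b) and (c) of Lemma~3.2. Case (III) is Lemma~3.3. For decidability, apply Theorem~1.4 to the set of all equivalence relations on $k$ and to each of the finitely many nonempty chains of them. \qed

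\bigskip

{\it Proof of Corollary~1.6}. Compute the class of $H$. The correctness of the algorithm and the outcome of this particular computation are both provable in \ZFC. So $\chi(H)\le\aleph_0$ is provable in case (I) and refutable in case (III). In case (II), both it and its negation can be forced. \qed

\bigskip

{\sc Corollary 4.3}: {\em In a Cohen extension, for each $k$ and each infinite $\kappa$, the class of semialgebraic $k$-hypergraphs $H$ with $\chi(H)\le\kappa$ is decidable.}

\bigskip

{\it Proof}. Consider the intersection-closed sets $\Pi$ that are enumerated by a pattern $\pi$ with $\chi(K(\pi))>\kappa$. There are finitely many. By Theorem~1.3 and Lemma~3.2(a), $\chi(H)>\kappa$ iff $H$ admits a pattern whose terms all lie in one of them. Apply Theorem~1.4. \qed

\bigskip

{\bf \S5.\@ Proving Theorem 1.7 on undecidability.} For $m\ge2$, an {\it $m$-circuit} in a product $X\times Y$ is a set
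$$\{\langle x_i,y_i\rangle:i<m\}\cup\{\langle x_{i+1},y_i\rangle:i<m\},$$
where $x_0,\ldots,x_{m-1}$ are distinct, $y_0,\ldots,y_{m-1}$ are distinct, and $x_m=x_0$. If pairs are viewed as edges of a complete bipartite graph, then an $m$-circuit is a cycle of length $2m$. So an $m$-circuit includes an $m'$-circuit only if $m=m'$.

An $m$-circuit in $\RR^2$ is {\it balanced} if, among all the numbers $|x_i-x_{i'}|$ and $|y_i-y_{i'}|$ with $i<i'<m$, the largest is at most $m$ times the smallest. Let $C_m$ be the hypergraph on $\RR^2$ whose edges are the balanced $m$-circuits. Let $H_m$ be the hypergraph on $\RR^2\times\RR^2$ whose edges are the products $e\times e'$ of two balanced $m$-circuits. These are defined, effectively in $m$, by Boolean combinations of rational linear inequalities.

We will add proper colorings of $C_m$ for $m\in S$ and show that this does not color the other $C_m$. Shelah \cite{sh} used forcing in a similar spirit to control which identities hold at $\aleph_n$.

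Let $Q_m$ consist of the finite partial functions $q$ from $\RR^2$ to $\omega$ that have no monochromatic balanced $m$-circuit, ordered by reverse inclusion. Any point can be added to a condition with an unused color. So $Q_m$ adds a proper countable coloring of the $C_m$ of the ground model.

Let $q\in Q_m$, and let $z_0<\cdots<z_{r-1}$ be the reals occurring as first or second coordinates of points in $\dom(q)$. A {\it frame} for $q$ consists of the partial function $\langle l,l'\rangle\mapsto q(z_l,z_{l'})$ and pairwise disjoint rational intervals $U_l\ni z_l$ with the following property:

\begin{itemize}
\item[$(\ddagger)$] Every balanced $m$-circuit in $(\bigcup_lU_l)^2$ either lies in a single $U_l\times U_{l'}$ or remains a balanced $m$-circuit when, for each $l$, the coordinates lying in $U_l$ are replaced with $z_l$.
\end{itemize}
There are countably many possible frames.

\bigskip

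{\sc Lemma 5.1}: {\em Every $q\in Q_m$ has a frame. If finitely many conditions have a common frame, then their union is a function, and each of its monochromatic balanced $m$-circuits lies in a single $U_l\times U_{l'}$. In particular, $Q_m$ is ccc.}

\bigskip

{\it Proof}. Take the $U_l$ of length less than $\varepsilon$, where $(m+2)\varepsilon$ is less than every distance between two of the $z_l$. Consider a balanced $m$-circuit in $(\bigcup_lU_l)^2$. If two of its $x_i$, or two of its $y_i$, lie in one interval, then all the distances $|x_i-x_{i'}|$ and $|y_i-y_{i'}|$ are less than $m\varepsilon$. The circuit then lies in a single $U_l\times U_{l'}$. Otherwise, the replacement in $(\ddagger)$ produces an $m$-circuit. Only finitely many $m$-circuits have their coordinates among the $z_l$, and being unbalanced is an open condition. So $(\ddagger)$ holds once $\varepsilon$ is small enough.

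In a union of conditions with a common frame, the color of a point is determined by the box $U_l\times U_{l'}$ containing it. Thus the union is a function. A monochromatic balanced $m$-circuit not lying in a single box would, by $(\ddagger)$, yield one in each of the original conditions.

The union of two conditions with a common frame has at most two points in each box, whereas a circuit has at least four points. So the two conditions are compatible. \qed

\bigskip

We also need a form of Rado's canonical theorem for products \cite{rado}.

\bigskip

{\sc Lemma 5.2}: {\em For all $N,m<\omega$ there is $h<\omega$ with the following property. Suppose that $|A_0|=|A_1|=h$ and that $g_0,\ldots,g_{N-1}$ are functions on $A_0\times A_1$ taking distinct values at each point. Then there are $m$-element sets $B_j\subseteq A_j$ and sets $D_l\subseteq\{0,1\}$ such that, for $a,b\in B_0\times B_1$,}
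$$g_l(a)=g_{l'}(b)\iff l=l'\text{ and }a\res D_l=b\res D_l.$$

\smallskip

{\it Proof}. Assume that $m\ge3$, and order each $A_j$ linearly. Color each product of a $2$-element subset of $A_0$ and a $2$-element subset of $A_1$ by the equalities that hold among the values of the $g_l$ at its four points. If $h$ is large, the finite product Ramsey theorem \cite[\S5.1]{grs} gives homogeneous sets of size $m+1$. Delete their largest elements to get $B_0,B_1$. Then the truth of $g_l(a)=g_{l'}(b)$ depends only on $l,l'$ and on how $a_0$ compares with $b_0$ and $a_1$ with $b_1$. Let $D_l$ be the set of coordinates on which $g_l\res(B_0\times B_1)$ depends. The implication from right to left is clear.

Suppose that $g_l(a)=g_{l'}(b)$ and $a_j\ne b_j$, say $a_j<b_j$. Changing only $j$th coordinates, obtain $a',a''$ from $a$ and $b'$ from $b$ with $a'_j<a''_j<b'_j$. Then $g_l(a')=g_{l'}(b')=g_l(a'')$, so $j\notin D_l$ by homogeneity. The case $a_j>b_j$ is symmetric. Hence $a\res D_l=b\res D_l$. It follows that $g_l(b)=g_l(a)=g_{l'}(b)$, so $l=l'$. \qed

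\bigskip

Fix $S$ and $\lambda$ as in Theorem~1.7. Assign to each $\xi<\lambda$ a {\it kind} in $S\cup\{0\}$ so that each kind occurs $\lambda$ times. Let $\PP=\PP_\lambda$ be the following finite support iteration. At a stage $\xi$ of kind $0$, add a Cohen real $c_\xi$ by rational intervals. At a stage of kind $m\in S$, force with the $Q_m$ of the current model. By the standard facts on such iterations, $\PP$ is ccc and forces $2^{\aleph_0}=\lambda$. Also, every set of fewer than $\lambda$ reals in the extension is included in the model at some stage $\xi<\lambda$.

\bigskip

{\sc Lemma 5.3}: {\em Suppose that $m\ge2$, $m\notin S$ and $\kappa$ is infinite. In the ground model, let $A_0,A_1$ be disjoint sets of stages of kind $0$, each of size $\kappa^{++}$. Then $\PP$ forces that every coloring of $\{\langle c_\alpha,c_\beta\rangle:\alpha\in A_0,\ \beta\in A_1\}$ with $\kappa$ colors has a monochromatic balanced $m$-circuit.}

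\bigskip

{\it Proof}. For each $\xi$, fix a $\PP_\xi$-name $\dot w_\xi$ for a one-to-one function from $\RR$ into the ordinals. Call $p\in\PP$ {\it determined} if the following hold for each $\xi\in\supp(p)$.

\begin{itemize}
\item If $\xi$ has kind $0$, then $p(\xi)$ is the canonical name of an interval.

\item Otherwise, $p\res\xi$ forces that a specified frame is a frame for $p(\xi)$, and it decides the values $\eta_l=\dot w_\xi(z_l)$ for the coordinates $z_0,\ldots,z_{r-1}$ of $p(\xi)$.
\end{itemize}

The determined conditions are dense, by induction on the largest member $\xi$ of the support: first extend $p\res\xi$ to decide what is needed at $\xi$, and then apply the inductive hypothesis to that extension.

The {\it shape} of a determined $p$ records, for the members of $\supp(p)$ in increasing order, their kinds and their intervals or frames. There are countably many shapes. The {\it list} of $p$ consists of the members $\xi$ of $\supp(p)$ in increasing order, each $\xi$ of nonzero kind being followed by the pairs $\langle\xi,\eta_0\rangle,\ldots,\langle\xi,\eta_{r-1}\rangle$. The entries of the list are distinct. The shape determines its length and the role of each position.

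Let $p$ force that $\dot\varphi$ is a coloring with values in $\kappa$. For each $a\in A_0\times A_1$, choose a determined $p_a\le p$ that has $a_0,a_1$ in its support and forces $\dot\varphi(c_{a_0},c_{a_1})=\gamma_a$. Let $g_l(a)$ be the $l$th entry of its list. Color $a$ by $\gamma_a$, the shape of $p_a$, and the positions of $a_0$ and $a_1$ in the list. Apply Lemma~3.1, asking for a grid large enough to apply Lemma~5.2 to lists of the length determined by its color. We get $m$-element sets $B_0,B_1$ on whose product the color is constant and the conclusion of Lemma~5.2 holds. Let $\Delta$ be an $m$-circuit in $B_0\times B_1$.

\smallskip

{\sf Claim}: {\em The $p_a$, for $a\in\Delta$, have a common extension $q$ such that $q(\xi)=p_a(\xi)$ whenever $a\in\Delta$ and $\xi\in\supp(p_a)$ has kind $0$.}

\smallskip

Let $\Delta_\xi=\{a\in\Delta:\xi\in\supp(p_a)\}$. We define $q$ by recursion on the finitely many $\xi$ with $\Delta_\xi\ne\varnothing$. By Lemma~5.2, $\xi$ has the same position in the lists of all $p_a$ with $a\in\Delta_\xi$. So these conditions have the same interval or the same frame at $\xi$. If $\xi$ has kind $0$, let $q(\xi)$ be that interval.

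Suppose that $\xi$ has kind $m'\in S$ and that $q\res\xi$ extends every $p_a\res\xi$. Let $q(\xi)$ name $\bigcup\{p_a(\xi):a\in\Delta_\xi\}$. We must show that $q\res\xi$ forces this union to be in $Q_{m'}$. If not, then by Lemma~5.1 there is a generic extension below $q\res\xi$ in which the domain of the union includes an $m'$-circuit $e$ lying in a single box of the frame.

Each $p_a(\xi)$, for $a\in\Delta_\xi$, has exactly one point $v_a$ in this box. The $\dot w_\xi$-values of its two coordinates appear in the list of $p_a$ at positions that do not depend on $a$. Since $\dot w_\xi$ is one-to-one, there are $D,D'\subseteq\{0,1\}$ such that $v_a$ and $v_b$ have the same first coordinate iff $a\res D=b\res D$, and the same second coordinate iff $a\res D'=b\res D'$.

Some two points of $e$ differ only in the first coordinate, and some two differ only in the second. So neither of $D,D'$ includes the other; that is, they are $\{0\}$ and $\{1\}$ in some order. It follows that $\{a\in\Delta_\xi:v_a\in e\}$ is an $m'$-circuit included in $\Delta$. Hence $m=m'\in S$. This contradiction proves the claim.

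\smallskip

Every member of $B_j$ is $a_j$ for some $a\in\Delta$. So $q$ assigns the same interval $I_j$ to all members of $B_j$. Choose $m$-term arithmetic progressions in $I_0$ and in $I_1$ having the same positive difference. The ratio of the largest to the smallest distance within them is $m-1<m$. Shrink the intervals $q(\alpha)$, for $\alpha\in B_j$, to very small neighborhoods of the $m$ different terms of the progression in $I_j$. The resulting extension of $p$ forces that $\{\langle c_{a_0},c_{a_1}\rangle:a\in\Delta\}$ is a balanced $m$-circuit on which $\dot\varphi$ is constant. \qed

\bigskip

{\it Proof of Theorem~1.7}. Work in the extension by $\PP$.

Let $m\in S$. Every subset of $\RR^2$ of size less than $\lambda$ is included in some intermediate model, and a later stage of kind $m$ gives it a countable coloring that is proper for $C_m$. We now argue as in Sierpi\'nski's decomposition of the plane. Let $\preceq$ well-order $\RR^2$ in type $\lambda$. For each $v\in\RR^2$, let $\varphi_v:\{u:u\preceq v\}\into\omega$ be proper for $C_m$. Define
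$$\varphi(u,v)=\begin{cases}\langle0,\varphi_v(u)\rangle&\text{if }u\preceq v,\\ \langle1,\varphi_u(v)\rangle&\text{otherwise.}\end{cases}$$
Suppose that $\varphi$ is constant on an edge $e\times e'$ of $H_m$. If the constant value begins with $0$, then $\varphi_v$ is constant on $e$ for any $v\in e'$. If it begins with $1$, then $\varphi_u$ is constant on $e'$ for any $u\in e$. Both are impossible, so $\chi(H_m)\le\aleph_0$.

Now let $m\notin S$. Lemma~5.3 with $\kappa=\aleph_0$ gives a set $X\subseteq\RR^2$ of size $\aleph_2$ having no countable coloring that is proper for $C_m$. Since $\lambda\ge\aleph_4$, Lemma~5.3 with $\kappa=\aleph_2$ gives $\chi(C_m)>\aleph_2$. Consider any $\varphi:\RR^2\times\RR^2\into\omega$. For each $v\in\RR^2$, choose a balanced $m$-circuit $e_v\subseteq X$ such that $\varphi$ has a constant value $\gamma_v$ on $e_v\times\{v\}$. The function $v\mapsto\langle e_v,\gamma_v\rangle$ takes at most $\aleph_2$ values, so it has a constant value $\langle e,\gamma\rangle$ on some balanced $m$-circuit $e'$. Then $e\times e'$ is monochromatic. Hence $\chi(H_m)>\aleph_0$.

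Finally, take $S$ to be noncomputable. It is still noncomputable in the extension, so countable colorability of semialgebraic hypergraphs is undecidable there. Under \CH\ it is decidable, by Theorem~1.5. \qed

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{ald} D. J. Aldous,
Representations for partially exchangeable arrays of random variables,
J. Multivariate Anal. {\bf 11} (1981), 581--598.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy,
{\it Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{ek} P. Erd\H{o}s and P. Komj\'ath,
Countable decompositions of $\RR^2$ and $\RR^3$,
Discrete Comput. Geom. {\bf 5} (1990), 325--331.

\bibitem{feng} Q. Feng,
Homogeneity for open partitions of pairs of reals,
Trans. Amer. Math. Soc. {\bf 339} (1993), 659--684.

\bibitem{fox} J. Fox,
An infinite color analogue of Rado's theorem,
J. Combin. Theory Ser. A {\bf 114} (2007), 1456--1469.

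\bibitem{gk} S. Geschke and M. Kojman,
Convexity numbers of closed sets in $\RR^n$,
Proc. Amer. Math. Soc. {\bf 130} (2002), 2871--2881.

\bibitem{gs} M. Gilchrist and S. Shelah,
Identities on cardinals less than $\aleph_\omega$,
J. Symbolic Logic {\bf 61} (1996); arXiv:math/9505215.

\bibitem{grs} R. L. Graham, B. L. Rothschild and J. H. Spencer,
{\it Ramsey theory}, second edition, Wiley, New York, 1990.

\bibitem{k} P. Komj\'ath,
A decomposition theorem for $\RR^n$,
Proc. Amer. Math. Soc. {\bf 120} (1994), 921--927.

\bibitem{lz} C. Lambie-Hanson and A. Zucker,
Polish space partition principles and the Halpern--L\"auchli theorem,
arXiv:2209.04859.

\bibitem{rado} R. Rado,
Direct decomposition of partitions,
J. London Math. Soc. {\bf 29} (1954), 71--83.

\bibitem{iso} J. H. Schmerl,
Countable partitions of Euclidean space,
Math. Proc. Cambridge Philos. Soc. {\bf 120} (1996), 7--12.

\bibitem{avoid} J. H. Schmerl,
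Avoidable algebraic subsets of Euclidean space,
Trans. Amer. Math. Soc. {\bf 352} (2000), 2479--2489.

\bibitem{list} J. H. Schmerl,
Semialgebraic graphs having countable list-chromatic numbers,
Proc. Amer. Math. Soc. {\bf 144} (2016), 1429--1438.

\bibitem{alg} J. H. Schmerl,
Chromatic numbers of algebraic hypergraphs,
Combinatorica {\bf 37} (2017); arXiv:1408.4716.

\bibitem{dec} J. H. Schmerl,
Deciding the chromatic numbers of algebraic hypergraphs,
J. Symbolic Logic {\bf 83} (2018); arXiv:1607.01377.

\bibitem{sh} S. Shelah,
The pair $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness,
arXiv:math/0404240.

\bibitem{tod} S. Todor\v{c}evi\'c,
{\it Partition problems in topology},
Contemp. Math. {\bf 84}, Amer. Math. Soc., Providence, 1989.

\end{thebibliography}

\end{document}
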